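\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\1}{\boldsymbol{1}}
\renewcommand{\d}{{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\lip}{\mathrm{Lip}_\sigma}
\newcommand{\Law}{\mathrm{Law}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\title{The sharp correlation length, and the rate of spatial mixing, in parabolic SPDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the nonlinear stochastic heat equation on the line at a fixed time $t$. For every Lipschitz nonlinearity that makes the solution random, we prove that the solution is $\beta$-mixing in space, with coefficient $\exp\{-(1+o(1))\ell^2/(4t)\}$ at distance $\ell$. We also show that, with probability $1-\epsilon$ at each point, it is exactly equal to a stationary field whose range of dependence is $(2+o(1))\sqrt{t|\log\epsilon|}$. Both constants are optimal. This answers a question of Conus, Joseph, and Khoshnevisan.\\

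\noindent{\it Keywords:} Stochastic heat equation, correlation length, strong mixing, finite dependence.\\

\noindent{\it AMS subject classification:} Primary 60H15; Secondary 60G10, 35R60.
\end{abstract}

\section{Introduction}
Let $u$ be the continuous mild solution \cite{Walsh} of
\begin{equation}\label{heat}
\frac{\partial}{\partial t}u_t(x)=\frac12\frac{\partial^2}{\partial x^2}u_t(x)+\sigma(u_t(x))\dot W_t(x),\qquad u_0\equiv1,
\end{equation}
on $(0,\infty)\times\R$, where $\dot W$ is space-time white noise and $\sigma$ is Lipschitz continuous. Our only other assumption is that $\sigma(1)\ne0$; without it, $u\equiv1$. The case $\sigma(z)=qz$ is the \emph{parabolic Anderson model}. For fixed $t>0$ the field $x\mapsto u_t(x)$ is stationary \cite{Dalang}, and we ask over what distance it becomes independent of itself.

Conus, Joseph, and Khoshnevisan \cite{CJK} made this question precise as follows. A field $Y$ has \emph{lag} $\ell$ if, for every $x$, $Y_x$ is independent of $\{Y_y:|y-x|\ge\ell\}$. Write $\mathcal L(\ell)$ for the weakly stationary fields of lag $\ell$ on the probability space of $W$. The \emph{correlation length} of $u_t$ is
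\begin{equation}
L_{u_t}(\epsilon;\delta):=\inf\Big\{\ell>0:\ \inf_{Y\in\mathcal L(\ell)}\sup_{x\in\R}\P\{|u_t(x)-Y_x|>\delta\}<\epsilon\Big\}.
\end{equation}
If couplings on arbitrary probability spaces are allowed, one obtains a quantity $L^*_{u_t}\le L_{u_t}$. The main estimate of \cite[Theorem 1.4]{CJK} is that, for some $K=K(t)>0$,
\begin{equation}\label{old}
L_{u_t}\big(\epsilon;\e^{-K|\log\epsilon|^{2/3}}\big)=O(|\log\epsilon|)\qquad(\epsilon\downarrow0).
\end{equation}
That paper leaves open whether $L^*_{u_t}(\epsilon;0)=O(|\log\epsilon|)$, and whether $u_t$ is exponentially mixing.

Later work has dealt mostly with covariances. Chen, Khoshnevisan, Nualart, and Pu \cite{CKNP1} proved that $u_t$ is mixing in the sense of ergodic theory. In \cite[\S1]{CKNP2} they point out that they cannot establish strong mixing, except possibly for constant $\sigma$. For $\sigma(z)=z$, Chen and Jim\'enez \cite{CJ} showed that the covariance of $\log u_t$ is asymptotic to a multiple of $x^{-2}\e^{-x^2/(4t)}$. Moment estimates for localized solutions go back to \cite{CJK0}, and the recent preprint \cite{GF} uses such estimates to study measurable observables. To our knowledge, neither question of \cite{CJK} has been answered.

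Our first theorem finds the correlation length at $\delta=0$. Call $Y$ \emph{$\ell$-dependent} if $\{Y_y\}_{y\le x}$ and $\{Y_y\}_{y\ge x+\ell}$ are independent for every $x$. Such a field has lag $\ell$.

\begin{theorem}\label{th:main}
For every $t>0$,
\begin{equation}\label{main1}
\lim_{\epsilon\downarrow0}\frac{L_{u_t}(\epsilon;0)}{\sqrt{|\log\epsilon|}}=\lim_{\epsilon\downarrow0}\frac{L^*_{u_t}(\epsilon;0)}{\sqrt{|\log\epsilon|}}=2\sqrt t .
\end{equation}
Moreover, there are bounded, stationary, $\ell$-dependent fields $Y=Y^{(\ell)}$ such that, as $\ell\to\infty$,
\begin{equation}\label{main2}
\sup_{x\in\R}\P\{u_t\ne Y\text{ somewhere on }[x,x+1)\}\le\exp\Big(-(1+o(1))\frac{\ell^2}{4t}\Big).
\end{equation}
\end{theorem}

Let $\alpha_t(\ell)\le\beta_t(\ell)$ be the coefficients of strong mixing and of absolute regularity between $\{u_t(x)\}_{x\le0}$ and $\{u_t(x)\}_{x\ge\ell}$; see \cite{Bradley}. Thus $\beta_t(\ell)$ is the total variation distance between the joint law of these two fields and the product of their laws.

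\begin{theorem}\label{th:mix}
For every $t>0$,
\begin{equation}
\lim_{\ell\to\infty}\frac{\log\alpha_t(\ell)}{\ell^2}=\lim_{\ell\to\infty}\frac{\log\beta_t(\ell)}{\ell^2}=-\frac1{4t}.
\end{equation}
\end{theorem}

The last theorem concerns positive $\delta$.

\begin{theorem}\label{th:delta}
Fix $t>0$ and put $\Lambda:=|\log(\epsilon\vee\delta)|$. There is $C\in(0,\infty)$ such that the following hold for all small $\epsilon>0$ and all $\delta\in[0,1]$:
\begin{enumerate}
\item $L_{u_t}(\epsilon;\delta)\le C(\Lambda^{1/2}+|\log\epsilon|^{1/3})$;
\item $L^*_{u_t}(\epsilon;\delta)\ge(2+o(1))\sqrt{t\Lambda}$ as $\epsilon\vee\delta\to0$;
\item for the parabolic Anderson model, $L^*_{u_t}(\epsilon;\delta)\ge C^{-1}(\Lambda^{1/2}+|\log\epsilon|^{1/3})$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For every $K>0$, the left side of \eqref{old} therefore has exact order $|\log\epsilon|^{1/3}$. More generally, the order of $L_{u_t}(\epsilon;\delta)$ is $\Lambda^{1/2}$ whenever $\delta\le\exp(-K|\log\epsilon|^{2/3})$.
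\item For $\sigma(z)=z$, Theorem \ref{th:mix} applies equally to the KPZ height $\log u_t$.
\item We do not find the leading constant when $\delta$ is much larger than $\epsilon$. Also, \cite[Theorem 1.4]{CJK} contains a second estimate, for bounded $\sigma$ and $\delta$ roughly a negative power of $|\log\epsilon|$. We neither use nor improve that estimate.\qed
\end{enumerate}
\end{remark}

The proofs have two main ideas. The first is to force one solution to agree exactly with another on a given spatial set, by a feedback drift that blows up like the inverse square of the distance to that set. Girsanov's theorem then removes the drift. Feedback couplings are familiar from asymptotic coupling \cite{Hairer}, and Harnack inequalities are often proved with drifts that force coalescence by a given \emph{time} \cite{ATW}. Our construction also yields an approximate spatial Markov property; for additive noise, Markov field properties were proved in \cite{NP}.

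The second idea turns a nearly independent Markov chain into a finitely dependent process by deleting the long-range terms from a Hoeffding-type expansion of its density. Positivity follows by the induction used for the Lov\'asz local lemma \cite{SS}. To obtain stationarity we use the finitely dependent coloring of Holroyd and Liggett \cite{HL}. Passing from colorings to markers, and pasting along markers, are known devices on lattices \cite{HSW,CT}.

From now on $t$ is fixed, $p_s(x):=(2\pi s)^{-1/2}\e^{-x^2/(2s)}$, and $\lip$ is the Lipschitz constant of $\sigma$. We write $\|\cdot\|_k$ for the $L^k(\P)$-norm, with $k\ge2$, and $\|\mu\|$ for the total mass of $|\mu|$ when $\mu$ is a signed measure. Also, $T_N(z):=(-N)\vee(z\wedge N)$.

Section \ref{sec:prelim} collects some estimates, and \S\ref{sec:pin} constructs the change of measure. Theorems \ref{th:mix}, \ref{th:main}, and \ref{th:delta} are proved in \S\ref{sec:mix}, \S\ref{sec:main}, and \S\ref{sec:delta}.

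\section{Preliminary estimates}\label{sec:prelim}
Let $\B$ be the class of predictable fields $f$ on $[0,t]\times\R$ with $\sup_{s,x}\|f_s(x)\|_k<\infty$ for all $k$. For a kernel $0\le H_s(x,y)\le p_s(x-y)$, put
\[
H[f,g]_s(x):=\int_{(0,s)\times\R}H_{s-s'}(x,y)\,\big\{f_{s'}(y)\,\d s'\d y+g_{s'}(y)\,W(\d s'\d y)\big\}.
\]
Thus $u=1+p[0,\sigma(u)]$. We use two standard facts \cite{Walsh,Dalang}. First, suppose that $z^0,f(0),g(0)\in\B$ and that the predictable coefficients $f(z),g(z)$ are uniformly Lipschitz in $z$. Then $z=z^0+H[f(z),g(z)]$ has a unique solution in $\B$, which is the limit of the Picard iterates. Second, for $f,g\in\B$ the field $p[f,g]$ has a continuous version, whose increments are at most $C_k(|s-s'|+|x-x'|)^{1/4}$ in $L^k$. Here $C_k$ depends only on $k$, $t$, and the moment bounds of $f$ and $g$.

\begin{lemma}\label{lem:stab}
Let $z,f,g\in\B$ satisfy $|z|\le|H[f,g]|$. Suppose that, pointwise, $\|f\|_k+\|g\|_k\le K\|z\|_k+a\phi$, where $\phi=\phi(x)\ge0$.
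\begin{enumerate}
\item If $\mu\ge0$ and, for all $s\le t$ and $x\in\R$,
\begin{equation}\label{weight}
\Big(\int H_s(x,y)\phi(y)\,\d y\Big)^2+\sqrt s\int H_s(x,y)^2\phi(y)^2\,\d y\le c\,\e^{2\mu s}\phi(x)^2,
\end{equation}
then $\|z_s(x)\|_k\le a\,\e^{\mu t+Ck^2}\phi(x)$, where $C=C(c,K,t)$.
\item If $\phi=\1_B$, then $\|z_s(x)\|_k\le2a\exp\{Ck^2-\mathrm{dist}(x,B)^2/(2t)\}$, where $C=C(K,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Constants satisfy \eqref{weight}. Hence so does $\phi+\varepsilon$, with $2c+4$ in place of $c$. For $\nu>0$, the quantity
$S:=\sup_{s,x}\e^{-(\mu+\nu)s}\|z_s(x)\|_k/(\phi(x)+\varepsilon)$
is finite. The inequalities of Minkowski and Burkholder, the latter with constant $2\sqrt k$, give
\[
S\le C(KS+a)(\nu^{-1}+k^{1/2}\nu^{-1/4}).
\]
If $\nu$ is a large multiple of $k^2$, this forces $S\le a$. Let $\varepsilon\downarrow0$ to get part 1.

For part 2, fix $x_0$ and put $R:=\mathrm{dist}(x_0,B)$ and $\theta:=R/t$. The function $2\e^{-\theta R}\cosh(\theta(x-x_0))$ dominates $\1_B$. Since $p_s^2=(4\pi s)^{-1/2}p_{s/2}$, it satisfies \eqref{weight} with $\mu=\theta^2/2$ and a universal $c$. Apply part 1 at $x_0$.
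\end{proof}

The same proof works if $H[f,g]$ contains a second stochastic integral, against another white noise for the same filtration, whose integrand obeys the same bound. Taking $z=u-1$, we find that
\begin{equation}\label{mom}
\|u_s(x)\|_k\le\e^{C_0k^2}\qquad(s\le t,\ x\in\R,\ k\ge2).
\end{equation}

\begin{lemma}\label{lem:sup}
Let $\zeta=p[f,g]$ with $f,g\in\B$, and let $\eta\le1$. Suppose that $\|\zeta\|_k\le C_k\eta$, for all $k$, on a rectangle of spatial width at most $1$. Then the supremum of $|\zeta|$ over the rectangle is at most $C_k'\sqrt\eta$ in $L^k$, for all $k$.
\end{lemma}

\begin{proof}
On the rectangle, the increments of $\zeta$ are at most $C_k\sqrt\eta\,(|s-s'|+|x-x'|)^{1/8}$ in $L^k$. Apply Kolmogorov's continuity theorem with $k$ large.
\end{proof}

The next lemma is the reason why we need no ellipticity assumption. The stopping-time argument in its proof is that of Mueller and Nualart \cite{MN}; see also \cite[\S5]{CJK}. We use the comparison principle: two solutions of \eqref{heat} with the same coefficient and noise, and with ordered initial data, remain ordered \cite{Mueller,Shiga,CK}.

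\begin{lemma}\label{lem:nondeg}
For every $k$ and $\kappa>0$,
$\P\{\min_{[0,t]\times[0,1]}|\sigma(u)|\le\kappa\}\le C_k\kappa^k$.
\end{lemma}

\begin{proof}
Let $y$ solve \eqref{heat} with a coefficient $\varsigma$ that vanishes at $0$ and has Lipschitz constant at most $\lip$. We claim that, uniformly in $\varsigma$,
\begin{equation}\label{small}
\P\Big\{\min_{[0,t]\times[0,1]}y\le\epsilon\Big\}\le C_k\epsilon^k.
\end{equation}
Put $\tau_n:=\inf\{s:\min_{[0,1]}y_s\le6^{-n}\}$. We have $y\ge0$. By comparison and the strong Markov property, on $\{\tau_n<\infty\}$ the field $6^ny_{\tau_n+s}$ dominates the solution that starts from $\1_{[0,1]}$, has coefficient $6^n\varsigma(6^{-n}\cdot)$, and is driven by the shifted noise. For $s\le1$, the deterministic part of that solution exceeds $1/3$ on $[0,1]$. Its stochastic part is at most $C_ks^{1/4}$ in $L^k$. Lemma \ref{lem:sup} therefore shows that $\P(\tau_{n+1}-\tau_n\le s\mid\mathcal F_{\tau_n})\to0$ as $s\downarrow0$, uniformly in $n$ and $\varsigma$. So for some $\nu=\nu(k)$,
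\[
\E\big(\e^{-\nu(\tau_{n+1}-\tau_n)}\mid\mathcal F_{\tau_n}\big)\le6^{-k}\quad\text{on }\{\tau_n<\infty\}.
\]
Hence $\P\{\tau_n\le t\}\le\e^{\nu t}6^{-nk}$, which proves \eqref{small}.

Now assume, as we may, that $0<\kappa<\sigma(1)/2$. Let $(z_-,z_+)$ be the component of $\{\sigma>\kappa\}$ that contains $1$, so that $|z_\pm-1|\ge\sigma(1)/(2\lip)$. Let $u^\kappa$ solve \eqref{heat} with coefficient $\sigma-\kappa$. For each finite $z_\pm$, \eqref{small} applies to $(u^\kappa-z_\pm)/(1-z_\pm)$. Thus, on $[0,t]\times[0,1]$, $u^\kappa$ stays in $(z_-+\kappa^{1/4},z_+-\kappa^{1/4})$ outside an event of probability at most $C_k\kappa^{k/4}$. By Lemmas \ref{lem:stab} and \ref{lem:sup}, the supremum of $|u-u^\kappa|$ there is at most $C_k\kappa^{1/2}$ in $L^k$. So $u$ stays in $(z_-,z_+)$ outside an event of probability at most $C_k\kappa^{k/4}$. Since $k$ is arbitrary, the lemma follows.
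\end{proof}

\begin{lemma}\label{lem:lower}
We have $\alpha_t(\ell)\ge\exp\{-(1+o(1))\ell^2/(4t)\}$, and part 2 of Theorem \ref{th:delta} holds.
\end{lemma}

\begin{proof}
By the Walsh isometry,
\[
\mathsf c(\ell):=\Cov(u_t(0),u_t(\ell))=\int_0^tp_{2(t-s)}(\ell)\,\E[\sigma(u_s(0))^2]\,\d s.
\]
The expectation tends to $\sigma(1)^2>0$ as $s\downarrow0$. Hence $\mathsf c$ is positive and decreasing, and $\mathsf c(\ell)\ge\exp\{-(1+o(1))\ell^2/(4t)\}$. By \eqref{mom}, for all $k$ and $N\ge1$,
\[
\mathsf c(\ell)\le\Cov\big(T_Nu_t(0),T_Nu_t(\ell)\big)+C_kN^{-k}.
\]
The last covariance is at most $4N^2\alpha_t(\ell)$. Take $N=\e^{\eta\ell^2}$ and $k$ large, and then let $\eta\downarrow0$. This gives the first claim.

Next, suppose that $Y$ has lag $\ell$ and $\sup_x\P\{|u_t(x)-Y_x|>\delta\}<\epsilon$. Since $T_NY_0$ and $T_NY_\ell$ are independent, the same covariance is at most $4N(\delta+2N\epsilon)$. The choice $N=(\epsilon\vee\delta)^{-\eta}$ gives $\mathsf c(\ell)\le C_\eta(\epsilon\vee\delta)^{1-2\eta}$, and the second claim follows.
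\end{proof}

\section{A change of measure}\label{sec:pin}
Fix an integer $m\ge8$. From now on constants may depend on $m$, but not on the parameters $r$ and $\ell$ below. Let $J$ be a point, a compact interval, or the complement of a bounded open interval. Put
\[
d(x):=\mathrm{dist}(x,J),\quad U:=\{0<d<1\},\quad\lambda:=\frac{m(2m-1)}{d^2}\1_U,\quad\phi:=(d\wedge1)^m.
\]
Let $G_s(x,y)$ be the transition density of Brownian motion killed at rate $\lambda$ and on hitting $J$. It is symmetric, is at most $p_s(x-y)$, and vanishes unless $x$ and $y$ lie in the same component of $J^c$.

By scaling, the integral of $\lambda$ along a Brownian path up to its hitting time of $J$ is a.s.\ infinite. So the motion is killed before it reaches $J$. Decomposing at the killing time, we obtain for $x\notin J$ and all $y$,
\begin{equation}\label{duhamel}
p_s(x-y)=G_s(x,y)+\int_0^s\d s'\int\d x'\,G_{s'}(x,x')\lambda(x')p_{s-s'}(x'-y).
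\end{equation}
Also, $\int_0^\infty\d s\int\d x'\,G_s(x,x')\lambda(x')\le1$. In particular, $G[\lambda y,0]$ is defined and belongs to $\B$ whenever $y\in\B$.

\begin{lemma}\label{lem:G}
\begin{enumerate}
\item The pair $(G,\phi)$ satisfies \eqref{weight} with $\mu=0$ and $c=2$.
\item If $f,g\in\B$ and $y=p[f,g]$, then $y=G[f+\lambda y,g]$ off $J$.
\item If $\|f\|_k+\|g\|_k\le C_k\phi$ for all $k$, and $z=G[f,g]$, then $\lambda z\in\B$ and $z=p[f-\lambda z,g]$ on all of $\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Off $J$ we have $\frac12(\phi^2)''\le\lambda\phi^2$ in the sense of distributions. The It\^o--Tanaka formula gives $\int G_s(x,y)\phi(y)^2\d y\le\phi(x)^2$. Part 1 follows from Cauchy--Schwarz and $G_s\le(2\pi s)^{-1/2}$.

Part 2 follows from \eqref{duhamel} and the stochastic Fubini theorem, since $G\lambda$ has finite integral.

In part 3, $\|z\|_k\le C_k\phi$ by part 1, and $\lambda\phi$ is bounded. Since $f$ and $g$ vanish on $J$, we may use \eqref{duhamel} with the roles of $x$ and $y$ exchanged. Stochastic Fubini then gives $p[f,g]=z+p[\lambda z,0]$.
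\end{proof}

Let $r\ge2$ and $A:=\{d\le r\}$. We use two settings, and define fields $w$ and $f$ in each.
\begin{description}
\item[Setting I.] $J=\{0\}$. Let $w=1+p[0,\1_A\sigma(w)]$ and $f:=0$. Then $w$ is a function of the noise over $A=[-r,r]$.
\item[Setting II.] $J=(-\infty,0]\cup[\ell,\infty)$, where $\ell\ge3r$. Let $G'$ and $\lambda'$ correspond to the set $J':=[r+1,\ell-r-1]$. Let $w=1+G'[0,\1_A\sigma(w)]$ and $f:=-\lambda'(w-1)$. On $J'$ we have $w=1$ and $f=0$. To the left of $J'$, the pair $(w,f)$ is a function of the noise over $(-\infty,r]$. To the right, it is a function of the noise over $[\ell-r,\infty)$.
\end{description}
By Lemmas \ref{lem:stab} and \ref{lem:G}, in both settings $w$ and $f$ have moments bounded uniformly in $(r,\ell)$, and
\[
w=1+p[f,\1_A\sigma(w)],\qquad f=0\text{ on }A.
\]
Now let $z$ solve
\begin{equation}\label{z}
z=G[-f,\ \sigma(w+z)-\1_A\sigma(w)],
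\end{equation}
and put $v:=w+z$ and $b:=-\lambda z$. The integrands in \eqref{z} are at most $\lip\|z\|_k+C_k\1_{A^c}$ in $L^k$. Moreover, $\1_{A^c}\le\phi$ and $\mathrm{dist}(U,A^c)\ge r/2$. So the two parts of Lemma \ref{lem:stab} give
\begin{equation}\label{zbound}
\|z\|_k\le C_k\phi\quad\text{on }\R,\qquad\|z\|_k\le C_k\e^{-r^2/(8t)}\quad\text{on }U.
\end{equation}
Part 3 of Lemma \ref{lem:G} now shows that
\begin{equation}\label{v}
v=1+p[b,\sigma(v)],\qquad v=w\text{ on }J.
\end{equation}

We remove the drift $b$. Define
\[
\kappa:=\e^{-r^2/(256t)},\qquad\iota(y):=\frac{\sigma(y)}{\sigma(y)^2\vee\kappa^2},\qquad h:=T_{\kappa^2}(b)\,\iota(v).
\]
The function $\iota$ is bounded by $\kappa^{-1}$ and has Lipschitz constant at most $\kappa^{-2}\lip$. Thus $|h|\le\kappa\1_U$, and $U$ has length $2$. Put
\[
D:=\exp\Big(-\int h\,\d W-\frac12\int h^2\Big),\qquad\d\Q:=D\,\d\P,\qquad\tilde W:=W+h\,\d s\,\d x,
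\]
with integrals over $(0,t)\times\R$. Then $\tilde W$ is a white noise under $\Q$, and
\begin{equation}\label{D}
\|D-1\|_k\le C_k\kappa,\qquad\|D^{-1}\|_k\le C_k.
\end{equation}
In particular, $\B$ is the same class under $\P$ and $\Q$. We write $\tilde H[f,g]$ when $W$ is replaced by $\tilde W$.

We call a quantity \emph{negligible} if it is $O(\e^{-Mr^2})$ for every $M$, uniformly in the other parameters. Equivalently, it is $O(\kappa^k)$ for every $k$.

\begin{proposition}\label{pr:gir}
Let $\Omega_0:=\{\sigma(v)h=b\text{ on }[0,t]\times\R\}$. In both settings, $\Q(\Omega_0^c)$ and $\|\Law_\Q(v,\tilde W)-\Law_\P(u,W)\|$ are negligible.
\end{proposition}

\begin{proof}
On $\{2^{-n-1}\le d\le2^{-n}\}$, \eqref{zbound} and $m\ge8$ give
\[
\|z\|_k\le C_k(2^{-nm})^{3/4}(\e^{-r^2/(8t)})^{1/4}\le C_k64^{-n}\kappa^8.
\]
On that set $\lambda\le C4^n$. Apply Lemma \ref{lem:sup} and sum over $n\ge0$ to get $\|\sup|b|\|_k\le C_k\kappa^4$. Since $v-u=p[b,\sigma(v)-\sigma(u)]$, Lemmas \ref{lem:stab} and \ref{lem:sup} then give $\|\sup_{[0,t]\times U}|v-u|\|_k\le C_k\kappa^2$.

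Combine these bounds with Lemma \ref{lem:nondeg} and stationarity. Outside an event of negligible $\P$-probability, $|b|\le\kappa^2$ and $|\sigma(v)|\ge\kappa$ on $[0,t]\times U$, and then $\Omega_0$ occurs. By \eqref{D}, $\Q(\Omega_0^c)$ is negligible too.

Let $\tilde u=1+\tilde p[0,\sigma(\tilde u)]$, so that $\Law_\Q(\tilde u,\tilde W)=\Law_\P(u,W)$. By \eqref{v}, $v=1+\tilde p[b-\sigma(v)h,\sigma(v)]$. Define the stopping time
\begin{equation}\label{tau}
\tau:=t\wedge\inf\Big\{s:\int_{(0,s)\times\R}|b-\sigma(v)h|>0\Big\}.
\end{equation}
By the locality of stochastic integrals, $(v-\tilde u)\1_{\{s\le\tau\}}$ satisfies the hypotheses of Lemma \ref{lem:stab} under $\Q$, with $a=0$. So it vanishes. Since $\tau=t$ on $\Omega_0$, we have $v=\tilde u$ there.
\end{proof}

\section{Proof of Theorem \ref{th:mix}}\label{sec:mix}
For an interval $I$, let $X_I$ be the restriction of the pair $(u,W)$ to $[0,t]\times I$. We encode the noise by its values on rectangles, so that $X_I$ takes values in a Polish space. Let
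\[
\beta(\ell):=\tfrac12\big\|\Law(X_{(-\infty,0]},X_{[\ell,\infty)})-\Law(X_{(-\infty,0]})\otimes\Law(X_{[\ell,\infty)})\big\|.
\]
Since $\beta_t\le\beta$, Theorem \ref{th:mix} follows from Lemma \ref{lem:lower} and the next result.

\begin{proposition}\label{pr:beta}
$\limsup_{\ell\to\infty}\ell^{-2}\log\beta(\ell)\le-1/(4t)$.
\end{proposition}

\begin{proof}
We work in Setting II. Let $\A_-$ and $\A_+$ be generated by the noise over $B_-:=(-\infty,r]$ and over $B_+:=[\ell-r,\infty)$, and put $\A:=\A_-\vee\A_+$. Let $\xi_-$ and $\xi_+$ be the restrictions of $(w,W)$ to $(-\infty,0]$ and to $[\ell,\infty)$. Then $\xi_\pm$ is $\A_\pm$-measurable. Since $(v,\tilde W)=(w,W)$ over $J$, Proposition \ref{pr:gir} shows that, uniformly over $|F|\le1$,
\begin{equation}\label{rep}
\E F(X_{(-\infty,0]},X_{[\ell,\infty)})=\E[F(\xi_-,\xi_+)D]+\text{negligible}.
\end{equation}
Write $D=D_-D_+$, where $D_-$ and $D_+$ are the exponential martingales of the parts of $h$ over $(0,1)$ and over $(\ell-1,\ell)$. Each has mean one and bounded moments. If $D$ is replaced by $\E(D_-\mid\A_-)\E(D_+\mid\A_+)$ in \eqref{rep}, we obtain a product probability measure. A law within $\epsilon$ of such a measure is within $3\epsilon$ of the product of its own marginals. Therefore,
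\begin{equation}\label{beta}
\beta(\ell)\le2\,\E\big|\E(D_-D_+\mid\A)-\E(D_-\mid\A_-)\E(D_+\mid\A_+)\big|+\text{negligible}.
\end{equation}

Divide $[r,\ell-r]$ into at most $\ell/r$ intervals $B_i=[y_i,y_i']$ of length at most $r$. Let $B$ be one of these or $B_+$, and let $y$ be its left endpoint. Replace the noise over $B$ by an independent copy, and mark the resulting objects by the superscript $B$.

We have $(w^B,f^B)=(w,f)$ on $(-\infty,y-1]$, and there the two noises agree. Subtract the two versions of \eqref{z}. The integrands of $z-z^B$ are at most $\lip\|z-z^B\|_4+C\1_{[y-1,\infty)}$ in $L^4$. Put $\vartheta:=1-2/m$. By Lemma \ref{lem:stab} and \eqref{zbound}, on $(0,1)$ we have
\[
\|z-z^B\|_4\le C\min\{d^m,\e^{-(y-2)^2/(2t)}\}\le Cd^2\,\e^{-\vartheta(y-2)^2/(2t)}.
\]
On that interval, $|h-h^B|\le(\kappa^{-1}\lambda+\lip)|z-z^B|$. Burkholder's inequality and the bound $|\e^a-\e^{a'}|\le(\e^a+\e^{a'})|a-a'|$ now give
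\begin{equation}\label{influence}
\|D_--D_-^B\|_2\le C\kappa^{-1}\e^{-\vartheta(y-2)^2/(2t)}.
\end{equation}
The mirror image of this estimate holds for $D_+$.

Since $\E(D_-^{B_+}\mid\A)=\E(D_-\mid\A_-)$, it follows that
\begin{equation}\label{ends}
\|\E(D_\pm\mid\A)-\E(D_\pm\mid\A_\pm)\|_2\le C\kappa^{-1}\e^{-\vartheta(\ell-r-2)^2/(2t)}.
\end{equation}
Next, start from $\A$ and reveal the noise over $B_1,B_2,\ldots$ in turn, as in the Efron--Stein inequality. The $i$th martingale difference of $D_\pm$ has $L^2$-norm at most $\|D_\pm-D_\pm^{B_i}\|_2$. Also,
$(y_i-2)^2+(\ell-y_i'-2)^2\ge\frac12(\ell-r-4)^2$. Hence
\begin{equation}\label{middle}
\begin{split}
\E|\Cov(D_-,D_+\mid\A)|&\le\sum_i\|D_--D_-^{B_i}\|_2\|D_+-D_+^{B_i}\|_2\\
&\le\frac{C\ell}{r\kappa^2}\,\e^{-\vartheta(\ell-r-4)^2/(4t)}.
\end{split}
\end{equation}
Take $r=\eta\ell$, with $\eta\in(0,1/3)$ fixed. Negligible terms are then $O(\e^{-M\ell^2})$ for every $M$. By \eqref{beta}, \eqref{ends}, and \eqref{middle},
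\[
\limsup_{\ell\to\infty}\frac{\log\beta(\ell)}{\ell^2}\le-\frac{(1-2/m)(1-\eta)^2}{4t}+\frac{\eta^2}{128t}.
\]
Let $\eta\downarrow0$ and $m\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:main}
We need four lemmas. The first two say that, up to negligible errors, $X$ is a Markov field whose transition densities are uniformly close to one. Here we take $m=8$.

\begin{lemma}\label{lem:psi}
Let $I_-$ and $I_+$ be intervals at distance at least $3r$. Let $\mu$ be the law of $(X_{I_-},X_{I_+})$, with marginals $\mu_\pm$. There is a function $\psi$ such that $|\psi|\le1/12$, the integral of $\psi$ against $\mu_\pm$ in either variable vanishes identically, and $\|\mu-(1+\psi)\mu_-\otimes\mu_+\|$ is negligible.
\end{lemma}

\begin{proof}
Use Setting II with $\ell=3r$. We may assume that $I_-\subset(-\infty,0]$ and $I_+\subset[\ell,\infty)$. Restrict $\xi_\pm$ to $I_\pm$. These two variables are independent under $\P$; call their laws $\nu_\pm$. Put
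\[
F:=1+T_{1/200}\big(\E(D\mid\xi_-,\xi_+)-1\big).
\]
By \eqref{D} and \eqref{rep}, $\|\mu-F\nu_-\otimes\nu_+\|$ is negligible. So is $\|\mu_\pm-F_\pm\nu_\pm\|$, where $F_\pm:=\int F\,\d\nu_\mp$. Thus $\psi^0:=F/(F_-F_+)-1$ satisfies $|\psi^0|\le1/48$, and $\|\mu-(1+\psi^0)\mu_-\otimes\mu_+\|$ is negligible.

Let $\varrho$ be the density of the absolutely continuous part of $\mu$ with respect to $\mu_-\otimes\mu_+$. The canonical choice $\psi^0:=T_{1/48}(\varrho-1)$ does at least as well, and we adopt it. Let $\psi$ be $\psi^0$ centered in each variable. This double centering has norm at most $4$, both on bounded functions and on signed measures, and it fixes $\mu-\mu_-\otimes\mu_+$. The lemma follows.
\end{proof}

\begin{lemma}\label{lem:markov}
Let $Z:=X_{[-r,r]}$. If $\mathsf P$ is a function of $X_{(-\infty,r]}$, and $\mathsf N,\mathsf N'$ are functions of $X_{[-r,\infty)}$, then
\[
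\E\big\|\Law(\mathsf N\mid\mathsf P,Z,\mathsf N')-\Law(\mathsf N\mid Z,\mathsf N')\big\|
\]
is negligible, uniformly in the choice of these functions.
\end{lemma}

\begin{proof}
Use Setting I. Let $\zeta_-,\zeta,\zeta_+$ be the restrictions of $(v,\tilde W)$ to $(-\infty,-r]$, $A$, and $[r,\infty)$, and let $W_A$ be the restriction of $W$ to $A$.

The kernel $G$ does not connect the two sides of $0$. So $v|_{(-\infty,0]}$ is a function of the noise over $(-\infty,r]$, and $v|_{[0,\infty)}$ is a function of the noise over $[-r,\infty)$. Under $\P$, these two noises are independent given $W_A$. They remain so if we condition further on $v|_{[-r,0]}$ and $v|_{[0,r]}$. Thus $\zeta_-$ and $\zeta_+$ are independent given $(W_A,v|_A)$. The same is true under $\Q$, because $D$ is a function of $(W_A,v|_A)$. Note that $(W_A,v|_A)$ and $(W_A,\zeta)$ generate the same sigma-algebra.

Next we show that on $\Omega_0$, $W_A$ can be recovered from $\zeta$. Define
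\[
N(y):=[\sigma(y)-\sigma(v)]\,T_{\kappa^2}(\lambda(y-v))\,\iota(v).
\]
This vanishes off $U$. Although $\lambda$ is unbounded, $N$ is Lipschitz in $y$ with constant $2\kappa\lip$. Indeed, the middle factor varies only where $\lambda|y-v|\le\kappa^2$.

We have $w=1+\tilde p[-\sigma(w)h,\1_A\sigma(w)]$, as well as $\sigma(w)h=\sigma(v)h+N(w)$ and $b=\lambda(w-v)$. By part 2 of Lemma \ref{lem:G}, off $\{0\}$,
\[
w=1+\tilde G\big[\lambda(v-1)-N(w)+(b-\sigma(v)h),\ \1_A\sigma(w)\big].
\]
Let $w^*$ solve this equation with the term $b-\sigma(v)h$ deleted. Every Picard iterate is a function of $\zeta$, and hence so is $w^*$. Stopping at the time \eqref{tau} shows, as before, that $w^*=w$ a.e.\ on $\Omega_0$. On that event, therefore,
\[
W_A=\tilde W_A-T_{\kappa^2}(\lambda(w^*-v))\,\iota(v)\,\d s\,\d x=:\Theta(\zeta).
\]

Under $\Q$, the conditional law of $\zeta_+$ given $(\zeta_-,\zeta,W_A)$ is a kernel $\mathsf K(\zeta,W_A)$. Replacing it by $\mathsf K(\zeta,\Theta(\zeta))$ changes the law of $(\zeta_-,\zeta,\zeta_+)$ by at most $2\Q(\Omega_0^c)$. By Proposition \ref{pr:gir}, the law of $(X_{(-\infty,-r]},Z,X_{[r,\infty)})$ is thus at a negligible distance $e$ from a law $\nu$ under which the outer variables are independent given the middle one.

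Under $\nu$, the conditional law of $\mathsf N$ given $(\mathsf P,Z,\mathsf N')$ is a kernel $\mathsf K'(Z,\mathsf N')$. Under the true law, it follows that $\E\|\Law(\mathsf N\mid\mathsf P,Z,\mathsf N')-\mathsf K'\|\le2e$. By Jensen's inequality, this remains true if $\mathsf P$ is dropped. The triangle inequality completes the proof.
\end{proof}

The next lemma produces exact finite dependence. Let $\pi$ be a probability measure on a Polish space, and let $\{x_j\}_{j\in\Z}$ be increasing. Let $\psi_j=\psi_j(z_j,z_{j+1})$ be functions with $|\psi_j|\le1/12$, whose $\pi$-integral in either variable vanishes.

Call a pair $i<j$ \emph{long} if $x_j-x_i\ge\ell$. Call it \emph{minimal} if it is long and $[i,j]$ contains no other long pair. Put $\Psi_{ij}:=\psi_i\cdots\psi_{j-1}$, and let $E_{ij}$ denote integration in $z_{i+1},\ldots,z_{j-1}$. All densities and $L^1$-norms refer to products of $\pi$.

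\begin{lemma}\label{lem:trunc}
Suppose that $j-i\le n_0$ and $\|E_{ij}\Psi_{ij}\|_{L^1}\le\gamma$ for every minimal pair. Then there is a process $\{\tilde Z_j\}_{j\in\Z}$, with one-dimensional laws $\pi$, such that:
\begin{enumerate}
\item the density $F_{a,n}$ of $(\tilde Z_a,\ldots,\tilde Z_n)$ is given by a fixed rule in terms of $\psi_j$ and $x_{j+1}-x_j$, $a\le j<n$;
\item $\{\tilde Z_l\}_{l\le i}$ and $\{\tilde Z_l\}_{l\ge j}$ are independent whenever $i<j$ is long;
\item $\|F_{a,n}-F_{a,n-1}(1+\psi_{n-1})\|_{L^1}\le2^{n_0+1}\gamma$ for all $a<n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The operators $E_{ij}$ are commuting projections. For $c<n$, put
\[
\Phi_{c,n}:=\Big[\prod(1-E_{ij})\Big]\Psi_{cn},
\]
where the product is over the minimal pairs in $[c,n]$. Distinct minimal pairs have distinct right ends, so $|\Phi_{c,n}|\le6^{-(n-c)}$. The function $\Phi_{c,n}$ is annihilated by integration in $z_c$, by integration in $z_n$, and by $E_{ij}$ for every long pair in $[c,n]$.

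Define $F_{a,n}$ to be the sum of $\prod_l\Phi_{c_l,n_l}$ over all families of pairwise disjoint integer intervals $[c_l,n_l]\subset[a,n]$ with $c_l<n_l$. The empty family contributes $1$. Thus $F_{a,a}=F_{a,a-1}=1$, and
\begin{equation}\label{rec}
F_{a,n}=F_{a,n-1}+\sum_{c=a}^{n-1}F_{a,c-1}\Phi_{c,n}.
\end{equation}
By induction, $F_{a,n}\ge\frac12F_{a,n-1}>0$. Indeed, the inductive hypothesis bounds the sum in \eqref{rec}, in absolute value, by $F_{a,n-1}\sum_{l\ge1}2^l6^{-l}=\frac12F_{a,n-1}$.

Integrating $F_{a,n}$ in $z_n$ gives $F_{a,n-1}$, and integrating it in $z_a$ gives $F_{a+1,n}$. So these are consistent probability densities, and they define $\tilde Z$. If $i<j$ is a long pair in $[a,n]$, then $E_{ij}$ annihilates every term in which some interval has an endpoint strictly between $i$ and $j$, or contains $[i,j]$. Hence $E_{ij}F_{a,n}=F_{a,i}F_{j,n}$, which proves part 2.

With the convention $\Phi_{c,c}:=1$, \eqref{rec} gives $F_{a,n-1}=\sum_{c=a}^{n-1}F_{a,c-1}\Phi_{c,n-1}$. Therefore,
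\[
F_{a,n}-F_{a,n-1}(1+\psi_{n-1})=\sum_{c=a}^{n-1}F_{a,c-1}\,(\Phi_{c,n}-\Phi_{c,n-1}\psi_{n-1}).
\]
The bracket vanishes unless there is a minimal pair $(i,n)$ with $i\ge c$, and there is at most one such $i$. In that case, the bracket is obtained from $-\Psi_{ci}E_{in}\Psi_{in}$ by applying at most $n-c$ operators $1-E_{i'j'}$. Its $L^1$-norm is then at most $2^{n-c}12^{-(i-c)}\gamma$. The factor $F_{a,c-1}$ is a probability density in different variables. Summing over $c\le i$ proves part 3.
\end{proof}

A periodic choice of $\{x_j\}$ would not give a stationary field, and a random shift would destroy finite dependence. We use the following point process instead.

\begin{lemma}\label{lem:net}
There is a stationary point process $\Xi$ on $\R$, unbounded in both directions and with all gaps in $[1,2]$, such that $\Xi\cap(-\infty,x]$ and $\Xi\cap[x+29,\infty)$ are independent for every $x$.
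\end{lemma}

\begin{proof}
By \cite[Theorem 1]{HL}, there is a stationary sequence $\{\chi_j\}_{j\in\Z}$ in $\{1,2,3,4\}$ such that $\chi_j\ne\chi_{j+1}$ a.s., and $\{\chi_j\}_{j<0}$ is independent of $\{\chi_j\}_{j>0}$.

Fix $n$. By an \emph{$a$-net} we mean a doubly infinite random set with gaps in $[a,2a]$, whose law is invariant under $2^{-n}\Z$, and whose restrictions to half-lines at distance $28a$ are independent. The lattice $2^{-n}\Z$ is a $2^{-n}$-net.

Given an $a$-net, color its points in order by an independent copy of $\chi$. The colored restrictions to half-lines at distance $28a$ are still independent, because some point separates them. Keep the points at which the color has a local maximum. They are between $2$ and $6$ steps apart, so their gaps lie in $[2a,12a]$. Divide each gap of length $g$ into $\lfloor g/(2a)\rfloor$ equal parts. The new gaps lie in $[2a,4a]$. The new set on a half-line is determined by the old colored set within distance $14a$ of that half-line. So the new set is a $2a$-net.

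After $n$ steps we reach a $1$-net. Sets with gaps in $[1,2]$ form a compact space in the vague topology. Any weak limit point, as $n\to\infty$, is invariant under dyadic translations, and hence under all translations. Its restrictions to open half-lines at distance $28$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The lower bounds in \eqref{main1} are contained in Lemma \ref{lem:lower}, and the upper bounds follow from \eqref{main2}. To prove \eqref{main2}, fix $\eta\in(0,1/200)$, let $\ell$ be large, and put $r:=\eta\ell$. Let $\Xi=\{x_j\}$ be the process of Lemma \ref{lem:net}, dilated by $5r$ and independent of $W$. Its gaps lie in $[5r,10r]$.

\emph{Step 1: The chain.} Condition on $\Xi$. Let $Z_j$ be $X_{[x_j-r,x_j+r]}$ translated to the origin; its law $\pi$ does not depend on $j$ or $\Xi$. Let $V_j$ be $u_t|_{[x_j,x_{j+1}]}$, rescaled to a function on $[0,1]$. Let $\psi_j$ be the function given by Lemma \ref{lem:psi} for $(Z_j,Z_{j+1})$, and put
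\[
K_j(z,\d z'):=(1+\psi_j(z,z'))\,\pi(\d z'),\qquad\Gamma_j(Z_j,Z_{j+1}):=\Law(V_j\mid Z_j,Z_{j+1}).
\]
Both kernels depend on $\Xi$ only through $x_{j+1}-x_j$. All spaces are Polish, so the densities, conditional laws, and maximal couplings that we use can be chosen measurably in the gaps.

Fix $a$, and let $\mathsf P_n:=(Z_a,\ldots,Z_{n-1},V_a,\ldots,V_{n-2})$ for $n>a$. Apply Lemma \ref{lem:markov} at $x_{n-1}$, together with Lemma \ref{lem:psi}. There is a negligible $e$, independent of $\Xi$, $a$, and $n$, such that
\begin{align}
\E\|\Law(Z_n\mid\mathsf P_n)-K_{n-1}(Z_{n-1},\cdot)\|&\le e,\label{e1}\\
\E\|\Law(V_{n-1}\mid\mathsf P_n,Z_n)-\Gamma_{n-1}(Z_{n-1},Z_n)\|&\le e.\label{e2}
\end{align}
By \eqref{e1} and induction, the law of $(Z_i,\ldots,Z_j)$ is within $(j-i)e$ of the law with density $\prod_{i\le l<j}(1+\psi_l)$. Under the latter, $(z_i,z_j)$ has density $1+E_{ij}\Psi_{ij}$. So Lemma \ref{lem:trunc} applies with
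\[
n_0:=1+\frac1{5\eta},\qquad\gamma:=2\beta(\ell-2r)+n_0e.
\]

\emph{Step 2: The field $Y$.} Given $\Xi$, let $\tilde Z$ be the process of Lemma \ref{lem:trunc}. Given $(\Xi,\tilde Z)$, let the $\tilde V_j$ be independent with laws $\Gamma_j(\tilde Z_j,\tilde Z_{j+1})$. On $[x_j,x_{j+1})$, let $Y$ be $\tilde V_j$ scaled back to that interval. Then $Y$ is stationary and right-continuous with left limits.

Suppose that $x'-x\ge\ell+20r$. By Lemma \ref{lem:trunc}, the restrictions of $Y$ to $(-\infty,x]$ and to $[x',\infty)$ are independent given $\Xi$. Their conditional laws depend only on $\Xi\cap(-\infty,x+10r]$ and on $\Xi\cap[x'-10r,\infty)$, respectively. These two sets are independent because $\ell\ge145r$. Hence $Y$ is $(\ell+20r)$-dependent.

\emph{Step 3: The coupling.} Condition on $\Xi$ again, and start with $\tilde Z_a=Z_a$. For $n=a+1,a+2,\ldots$, couple first $Z_n$ with $\tilde Z_n$, and then $V_{n-1}$ with $\tilde V_{n-1}$. Each time, use a maximal coupling of the two conditional laws given the respective pasts.

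Put $d_n:=\P\{Z_n\ne\tilde Z_n\}$. Since $\|K_j(z,\cdot)-K_j(z',\cdot)\|\le1/6$, \eqref{e1} and part 3 of Lemma \ref{lem:trunc} give
\[
d_n\le e+2^{n_0+1}\gamma+\tfrac16d_{n-1},\qquad d_a=0.
\]
By \eqref{e2}, $\P\{V_{n-1}\ne\tilde V_{n-1}\}\le d_{n-1}+d_n+e$. So all of these probabilities are at most $C_\eta\gamma$.

A unit interval meets at most two of the cells $[x_j,x_{j+1})$. Choose $a$ with $x_a<-R$, and average over $\Xi$. We obtain a coupling of the laws of $u_t$ and $Y$ under which
\begin{equation}\label{agree}
\P\{u_t=Y\text{ on }[x,x+1)\}\ge1-2C_\eta\gamma\qquad(|x|\le R).
\end{equation}
These couplings have fixed marginals, so they are tight in the product of $C(\R)$ and the Skorokhod space. The event in \eqref{agree} is closed. Thus any limit point, as $R\to\infty$, satisfies \eqref{agree} for all $x$.

\emph{Step 4: Conclusion.} The noise after time $t$ supplies a uniform random variable that is independent of $u_t$. By the transfer theorem \cite[Theorem 6.10]{Kallenberg}, the coupling can be realized on the original probability space. Replace $Y$ by $T_NY$, with $N$ so large that $\P\{\sup_{[0,1]}|u_t|>N\}\le\e^{-\ell^3}$. The result is bounded, stationary, and $(1+20\eta)\ell$-dependent. By Proposition \ref{pr:beta}, its probability of disagreeing with $u_t$ on a given unit interval is at most
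\[
\exp\{-(1+o(1))(1-2\eta)^2\ell^2/(4t)\}.
\]
Since $\eta$ is arbitrarily small, \eqref{main2} follows.
\end{proof}

\section{Proof of Theorem \ref{th:delta}}\label{sec:delta}
Part 2 was proved in Lemma \ref{lem:lower}.

If $\delta\le\epsilon$, part 1 follows from Theorem \ref{th:main}. Otherwise, let $Y_x:=u^{(x)}_t(x)$, where
\[
u^{(x)}=1+p[0,\1_{(x-\ell/2,\,x+\ell/2)}\,\sigma(u^{(x)})].
\]
Then $Y\in\mathcal L(\ell)$. By part 2 of Lemma \ref{lem:stab} and \eqref{mom}, $\|u_t(x)-Y_x\|_k\le\e^{Ck^2-\ell^2/(8t)}$. Take $k:=|\log\epsilon|^{1/3}$ and $\ell^2:=8t\{|\log\delta|+(C+2)k^2\}$. Chebyshev's inequality gives $\P\{|u_t(x)-Y_x|>\delta\}\le\epsilon^2$, which proves part 1.

Now let $\sigma(z)=qz$. In view of part 2, it remains to show that $L^*_{u_t}(\epsilon;1)\ge c|\log\epsilon|^{1/3}$. We use the moment formula \cite{BC}
\[
\E\prod_{i=1}^Mu_t(y_i)=\E\exp\Big(q^2\sum_{i<j}\int_0^t\delta_0(B^i_s-B^j_s)\,\d s\Big),
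\]
where the $B^i$ are independent Brownian motions started at the $y_i$.

Suppose that $M\ge2$ and $|y_i|\le R$. Tilt the law of each $B^i$ to that of $y_i(1-2s/t)_++O^i_s$, where $O^i$ is an Ornstein--Uhlenbeck process with rate $\theta$ started at $0$. Each tilt has relative entropy at most $R^2/t+\theta t/4$. After tilting, $B^i_s-B^j_s$ has density at least $\sqrt{\theta/(2\pi)}$ at $0$ for $s\ge t/2$. Apply Jensen's inequality, and take $\sqrt\theta$ to be a small multiple of $M$. This gives
\begin{equation}\label{joint}
\begin{split}
\log\E\prod_{i=1}^Mu_t(y_i)&\ge q^2\binom M2\frac t2\sqrt{\frac\theta{2\pi}}-M\Big(\frac{R^2}t+\frac{\theta t}4\Big)\\
&\ge c_1M^3-\frac{MR^2}t.
\end{split}
\end{equation}

Suppose that $Y$ has lag $\ell$ and $\sup_x\P\{|u_t(x)-Y_x|>1\}<\epsilon$. Fix an integer $n$, and put $U_i:=u_t(i\ell)\ge0$ for $1\le i\le n$. For a large constant $C_1=C_1(n)$, let
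\[
k:=\lfloor(|\log\epsilon|/C_1)^{1/3}\rfloor,\qquad N:=\e^{C_1k^2},
\]
so that $\epsilon\le N^{-k}$. Let $\Omega_1$ be the event that $U_i\le N$ and $|U_i-Y_{i\ell}|\le1$ for all $i$. By \eqref{mom}, $\P(\Omega_1^c)\le2n\e^{(C_0-C_1)k^3}$. If $C_1$ is large enough, then \eqref{mom} and Cauchy--Schwarz give $\E[\prod_iU_i^k;\Omega_1^c]\le1$.

On $\Omega_1$ we have $U_i\le\hat Y_i:=(|Y_{i\ell}|+1)\wedge N$. The $\hat Y_i$ are independent, and
\[
\E\hat Y_i^k\le\E(U_i+2)^k+\epsilon N^k\le\e^{C_2k^3},
\]
where $C_2$ does not depend on $n$. Compare this with \eqref{joint}, for $M=nk$ and $R=n\ell$, to find that
\[
c_1n^3k^3-n^3k\ell^2/t\le nC_2k^3+1.
\]
Choose $n$ so that $c_1n^3\ge2(nC_2+1)$. Then $\ell^2\ge c_1tk^2/2$, which proves part 3.\qed

\begin{small}
\begin{thebibliography}{99}
\bibitem{ATW} Arnaudon, M., A. Thalmaier, and F.-Y. Wang, Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below, {\it Bull. Sci. Math.} {\bf 130} (2006) 223--233.
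\bibitem{BC} Bertini, L. and N. Cancrini, The stochastic heat equation: Feynman--Kac formula and intermittence, {\it J. Statist. Phys.} {\bf 78} (1995) 1377--1401.
\bibitem{Bradley} Bradley, R. C., {\it Introduction to Strong Mixing Conditions}, Vol. 1, Kendrick Press, 2007.
\bibitem{CT} Chandgotia, N. and A. Thorat, Finitely dependent processes on subshifts, arXiv:2605.02226 (2026).
\bibitem{CJ} Chen, L. and J. J. Jim\'enez, Spatial covariance of KPZ from flat initial profile, arXiv:2603.14174 (2026).
\bibitem{CKNP1} Chen, L., D. Khoshnevisan, D. Nualart, and F. Pu, Spatial ergodicity for SPDEs via Poincar\'e-type inequalities, {\it Electron. J. Probab.} {\bf 26} (2021); arXiv:1907.11553.
\bibitem{CKNP2} Chen, L., D. Khoshnevisan, D. Nualart, and F. Pu, Central limit theorems for spatial averages of the stochastic heat equation via Malliavin--Stein's method, {\it Stoch. Partial Differ. Equ. Anal. Comput.} {\bf 11} (2023) 122--176.
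\bibitem{CK} Chen, L. and K. Kim, On comparison principle and strict positivity of solutions to the nonlinear stochastic fractional heat equations, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 53} (2017) 358--388.
\bibitem{CJK} Conus, D., M. Joseph, and D. Khoshnevisan, Correlation-length bounds, and estimates for intermittent islands in parabolic SPDEs, {\it Electron. J. Probab.} {\bf 17} (2012), no. 102; arXiv:1110.3012.
\bibitem{CJK0} Conus, D., M. Joseph, and D. Khoshnevisan, On the chaotic character of the stochastic heat equation, before the onset of intermittency, {\it Ann. Probab.} {\bf 41} (2013) 2225--2260.
\bibitem{Dalang} Dalang, R. C., Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s, {\it Electron. J. Probab.} {\bf 4} (1999), no. 6.
\bibitem{GF} {\it Gaussian fluctuations of measurable observables of stochastic partial differential equations}, arXiv:2612.17288 (2026).
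\bibitem{Hairer} Hairer, M., Exponential mixing properties of stochastic PDEs through asymptotic coupling, {\it Probab. Theory Related Fields} {\bf 124} (2002) 345--380.
\bibitem{HL} Holroyd, A. E. and T. M. Liggett, Finitely dependent coloring, {\it Forum Math. Pi} {\bf 4} (2016) e9.
\bibitem{HSW} Holroyd, A. E., O. Schramm, and D. B. Wilson, Finitary coloring, {\it Ann. Probab.} {\bf 45} (2017) 2867--2898.
\bibitem{Kallenberg} Kallenberg, O., {\it Foundations of Modern Probability}, 2nd ed., Springer, 2002.
\bibitem{Mueller} Mueller, C., On the support of solutions to the heat equation with noise, {\it Stochastics Stochastics Rep.} {\bf 37} (1991) 225--245.
\bibitem{MN} Mueller, C. and D. Nualart, Regularity of the density for the stochastic heat equation, {\it Electron. J. Probab.} {\bf 13} (2008) 2248--2258.
\bibitem{NP} Nualart, D. and \'E. Pardoux, Markov field properties of solutions of white noise driven quasi-linear parabolic PDEs, {\it Stochastics Stochastics Rep.} {\bf 48} (1994) 17--44.
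\bibitem{SS} Scott, A. D. and A. D. Sokal, The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma, {\it J. Stat. Phys.} {\bf 118} (2005) 1151--1261.
\bibitem{Shiga} Shiga, T., Two contrasting properties of solutions for one-dimensional stochastic partial differential equations, {\it Canad. J. Math.} {\bf 46} (1994) 415--437.
\bibitem{Walsh} Walsh, J. B., An introduction to stochastic partial differential equations, Lecture Notes in Math. {\bf 1180}, Springer, 1986, 265--439.
\end{thebibliography}
\end{small}
\end{document}
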